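\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\R}{{\mathcal{R}}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{An elementary proof of Ricard's anticommutator inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ricard's inequality
$\|xd^{1+\alpha}\|_q\leq C_{\alpha,q}\|d\|_s^\alpha\|dx+xd\|_p$ in
noncommutative $L_p$-spaces, for all exponents and with an explicit constant.
It rests on the triangle inequality and a geometric series. The same method
covers the Mazur maps and type III algebras.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns an inequality in the noncommutative $L_p$-spaces of a von
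Neumann algebra $\M$, for which \cite{FK,PX} are our general references. Until
the last subsection, $\M$ carries a normal faithful semifinite trace $\tau$, and
all computations take place in the $*$-algebra $L_0$ of $\tau$-measurable
operators.

For $d\geq 0$ and $1<p<\infty$, the boundedness of the triangular projection
gives $\|xd\|_p\leq C_p\|dx+xd\|_p$, see \cite{JP}. This fails for $p\leq 1$.
Pisier and Ricard \cite{PR} found a substitute in their work on the
noncommutative Khintchine inequalities. Ricard \cite{R3} then showed that a
linear estimate holds for all exponents once $xd$ is multiplied by an arbitrary
positive power of $d$. He deduced that the Mazur maps $L_p\to L_q$ are Lipschitz
on balls for $0<q<p$, which completed the results of \cite{R1,R2}. His proof of
the inequality, the only one we know of, first reduces to a finite algebra, an
invertible $d$ with finite spectrum and a selfadjoint $x$. For $q\leq 2$ it
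combines Xu's theorem on the complex uniform convexity of $L_q$ with a doubling
property of harmonic measure on a strip. For larger $q$ it uses the triangular
projection.

The proof below needs none of these tools or reductions. We cut $x$, on the right
only, by the dyadic spectral projections $e_k$ of $d$. The triangle inequality
bounds $2^kxe_k$ in terms of $(dx+xd)e_k$. The singular values of the latter
operator vanish beyond $\tau(e_k)$, and this turns the sum over $k$ into a
convergent geometric series.

Several ingredients have a history. The estimate for a single $k$ is the
classical argument for a Sylvester equation whose spectra are separated by an
annulus, see \cite{DK} and \cite[Section VII.2]{Bh}. Dyadic spectral
decompositions were used for $p<1$ by Ricard \cite{R2}, together with Schur
multiplier estimates, to treat powers with exponent less than one.
Submajorization inequalities extending that work appear in \cite{HSZ}. What we
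add is the observation that the pieces can be summed by Lemma \ref{sum}, with no
loss in the exponents.

Subsection 2.1 contains the whole proof. The other two subsections recover the
results of \cite{R3} on Mazur maps and on type III algebras. A constant depends
only on its subscripts, and its value may change between occurrences.

\section{The inequalities}
\subsection{Main estimate}

For $\alpha>0$ and $0<\theta\leq 1$, put
$$K_{\alpha,\theta}=2^\alpha\big[(1-2^{-\theta})(1-2^{-\alpha\theta})\big]^{-1/\theta}.$$
Apart from the value of the constant, the following is \cite[Theorem 2.1]{R3}.

\begin{thm}\label{main}
Let $\alpha>0$, $0<s<\infty$ and $0<r\leq\infty$, and define $p,q$ by
$\frac1p=\frac1s+\frac1r$ and $\frac1q=\frac{1+\alpha}s+\frac1r$. All
$d\in L_s^+$ and $x\in L_r$ satisfy
$$\|xd^{1+\alpha}\|_q\leq K_{\alpha,\min\{q,1\}}\,\|d\|_s^\alpha\,\|dx+xd\|_p.$$
\end{thm}

We recall some standard facts. The singular values of $z\in L_0$ are
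$$\mu_t(z)=\inf\{\lambda\geq0\;;\;\tau(1_{(\lambda,\infty)}(|z|))\leq t\},\qquad t>0.$$
The function $\mu(z)=\mu(z^*)$ is nonincreasing and
$\|z\|_p=\|\mu(z)\|_{L_p(0,\infty)}$. For $u,v\in\M$ and a projection $e\in\M$,
one has \cite[Section 2]{FK}
\begin{equation}\label{mu}
\mu_t(uzv)\leq\|u\|\,\|v\|\,\mu_t(z),\qquad\quad \mu_t(ze)=0\ \text{ for } t\geq\tau(e).
\end{equation}
Given $0<\theta\leq1$ and $0<T\leq\infty$, we write
$$N(z)=\int_0^T\mu_t(z)^\theta\,dt.$$
Then, for $u,v\in \M$ and any series converging in measure,
\begin{equation}\label{tri}
N(uzv)\leq\|u\|^\theta\|v\|^\theta N(z),\qquad\quad N\Big(\sum_k z_k\Big)\leq\sum_k N(z_k).
\end{equation}
The triangle inequality for finite sums is in \cite[Theorems 4.4 and 4.7]{FK},
and it passes to series by Fatou's lemma \cite[Lemma 3.4]{FK}. Theorem
\ref{main} needs only its two most familiar cases: $N=\|\cdot\|_q^q$ with
$q\leq1$, and the Ky Fan norms ($\theta=1$).

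\begin{lemma}\label{sum}
Let $\alpha>0$, $d\in L_0^+$ and $e_k=1_{(2^{k-1},2^k]}(d)$ for $k\in\bZ$. For
every $y\in L_0$,
$$\sum_{k\in\bZ}2^{k\alpha\theta}N(ye_k)\leq
\frac{2^{\alpha\theta}}{1-2^{-\alpha\theta}}\int_0^T\big(\mu_t(d)^\alpha\mu_t(y)\big)^\theta dt.$$
\end{lemma}

\begin{proof}
If $\mu_t(ye_k)\neq0$, then $t<\tau(e_k)\leq\tau(1_{(2^{k-1},\infty)}(d))$ by
\eqref{mu}, so $2^{k-1}\leq\mu_t(d)$. Hence
$$\sum_{k\in\bZ}2^{k\alpha\theta}\mu_t(ye_k)^\theta
\leq\mu_t(y)^\theta\sum_{2^k\leq2\mu_t(d)}2^{k\alpha\theta}
\leq\mu_t(y)^\theta\,\frac{(2\mu_t(d))^{\alpha\theta}}{1-2^{-\alpha\theta}}.$$
Now integrate over $(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $y=dx+xd$ and $\theta=\min\{q,1\}$, and let $e_k$ be as in the lemma. We have
$$(2^k+d)\,xe_k=ye_k+xe_k\,(2^k-d)e_k.$$
Since $\|(2^k+d)^{-1}\|\leq2^{-k}$ and $\|(2^k-d)e_k\|\leq2^{k-1}$, \eqref{tri}
gives
$$2^{k\theta}N(xe_k)\leq N\big((2^k+d)xe_k\big)\leq N(ye_k)+2^{(k-1)\theta}N(xe_k).$$
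Here $N(xe_k)\leq\int_0^{\tau(e_k)}\mu_t(x)^\theta dt$ is finite, because
$\tau(e_k)<\infty$ and $\theta<r$. Therefore
$$(1-2^{-\theta})\,2^{k\theta}N(xe_k)\leq N(ye_k).$$
The series $d^{1+\alpha}=\sum_k e_kd^{1+\alpha}$ converges in measure, hence so
does $xd^{1+\alpha}=\sum_k xe_kd^{1+\alpha}$. As
$\|e_kd^{1+\alpha}\|\leq2^{k(1+\alpha)}$, we get
$$N(xd^{1+\alpha})\leq\sum_k2^{k(1+\alpha)\theta}N(xe_k)
\leq\frac1{1-2^{-\theta}}\sum_k2^{k\alpha\theta}N(ye_k).$$
By Lemma \ref{sum}, for every $0<T\leq\infty$,
\begin{equation}\label{key}
\int_0^T\mu_t(xd^{1+\alpha})^\theta dt\leq
K_{\alpha,\theta}^\theta\int_0^T\big(\mu_t(d)^\alpha\mu_t(y)\big)^\theta dt.
\end{equation}
It follows that
$$\|xd^{1+\alpha}\|_q\leq K_{\alpha,\theta}\,\|\mu(d)^\alpha\mu(y)\|_{L_q(0,\infty)}.$$
Indeed, for $q\leq1$ this is \eqref{key} with $T=\infty$. For $q>1$ we have
$\theta=1$, and we use the Hardy--Littlewood--P\'olya inequality
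\cite[Chapter 2]{BS}: if $u,v\geq0$ are nonincreasing functions with
$\int_0^Tu\leq\int_0^Tv$ for all $T$, then $\|u\|_q\leq\|v\|_q$. Since
$\frac1q=\frac\alpha s+\frac1p$, the scalar H\"older inequality ends the proof.
\end{proof}

\begin{rk}\label{general}{\rm
The proof of \eqref{key} is valid for any $0<\theta\leq1$, $d\in L_0^+$ and
$x\in L_0$, provided that each $N(xe_k)$ is finite. This is the case whenever
$N(x)<\infty$.}
\end{rk}

\begin{rk}{\rm
For $q\geq1$ our constant does not depend on $q$, and it is of order $1/\alpha$
as $\alpha\to0$. For $q>1$, a side argument in \cite{R3} uses the triangular
projection to get a constant that depends on $q$ but not on $\alpha$. That
variant is not part of the theorem, and we do not reprove it.}
\end{rk}

\subsection{Application to the Mazur maps}

The Mazur map $M_{p,q}:L_p\to L_q$ sends $x$ to $x|x|^{p/q-1}$. In \cite{R3}, the
next result is deduced from Theorem \ref{main} by means of completely positive
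multipliers and of reductions from \cite{R1,R2}. Lemma \ref{sum} also gives it
directly.

\begin{thm}\label{maz}
Let $0<q<p<\infty$. For all $x,y\in L_p$,
$$\|M_{p,q}(x)-M_{p,q}(y)\|_q+\big\||x|^{p/q}-|y|^{p/q}\big\|_q
\leq C_{p,q}\max\{\|x\|_p,\|y\|_p\}^{p/q-1}\|x-y\|_p.$$
\end{thm}

Put $\alpha=p/q-1$, and let $f(\lambda)$ be either $\lambda|\lambda|^\alpha$ or
$|\lambda|^{1+\alpha}$. We first estimate one dyadic piece. As in \cite{AP,R2},
we expand the divided difference of $f$ in a rapidly convergent series of
products.

\begin{lemma}\label{block}
Let $a,b\in L_0$ be selfadjoint, $c>0$, $g=1_{[0,c]}(|a|)$ and
$e=1_{(c/2,c]}(|b|)$. Then
$$N\big(g(f(a)-f(b))e\big)\leq C_{\alpha,\theta}\,c^{\alpha\theta}N\big((a-b)e\big).$$
\end{lemma}

\begin{proof}
By homogeneity, take $c=1$. Split $e$ according to the sign of $b$. The function
$f$ is odd or even, and $(a,b)\mapsto(-a,-b)$ exchanges the two parts, so it is
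enough to treat $e=1_{(1/2,1]}(b)$.

For $\lambda\in[-1,1]$, the function
$$\phi_\lambda(\zeta)=\frac{f(\lambda)-\zeta^{1+\alpha}}{\lambda-\zeta}$$
is holomorphic on the disc $|\zeta-1|<1$ and bounded there by
$A=(2+\alpha)2^\alpha$. For $\lambda\geq0$ this follows from
$\phi_\lambda(\zeta)=(1+\alpha)\int_0^1(\lambda+u(\zeta-\lambda))^\alpha du$, and
for $\lambda<0$ from $|\lambda-\zeta|\geq\max\{|\lambda|,|\zeta|\}$. By Cauchy's
formula, $\phi_\lambda(\zeta)=\sum_{n\geq0}h_n(\lambda)(1-\zeta)^n$ with Borel
functions $|h_n|\leq A$, which we extend by $0$ outside $[-1,1]$. Write
$\zeta^{1+\alpha}=\sum_{n\geq0}\beta_n(1-\zeta)^n$ and $h_{-1}=0$. Comparing
coefficients gives
$$(\lambda-1)h_n(\lambda)+h_{n-1}(\lambda)=\delta_{n,0}f(\lambda)-\beta_n,\qquad|\lambda|\leq1.$$
Let $w=(1-b)e$, with the convention $w^0=e$. Then $\|w\|\leq\frac12$ and
$(a-b)e=(a-1)e+w$, so
$$\sum_{n\geq0}h_n(a)\,(a-b)e\,w^n
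=\sum_{n\geq0}\big((a-1)h_n(a)+h_{n-1}(a)\big)w^n=g(f(a)-f(b))e,$$
with convergence in operator norm. By \eqref{tri}, the value of $N$ on this
operator is at most $A^\theta(1-2^{-\theta})^{-1}N((a-b)e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maz}]
Over $M_2(\M)$, consider the selfadjoint operators
$$a=\begin{bmatrix}0&x\\x^*&0\end{bmatrix},\qquad b=\begin{bmatrix}0&y\\y^*&0\end{bmatrix}.$$
The $(1,2)$ entry of $a|a|^\alpha$ is $M_{p,q}(x)$ and the $(2,2)$ entry of
$|a|^{1+\alpha}$ is $|x|^{p/q}$, and likewise for $b$. So it suffices to estimate
$z=f(a)-f(b)$.

We use the partition from \cite[Section 3]{R2}. Let $P_k=1_{[0,2^k]}(|a|)$ and
$Q_k=1_{[0,2^k]}(|b|)$. The operator $P_kzQ_k$ tends to $z$ in measure as
$k\to\infty$, and to $0$ in norm as $k\to-\infty$. Telescoping gives
$$z=\sum_{k\in\bZ}\Big(P_kz(Q_k-Q_{k-1})+(P_k-P_{k-1})zQ_{k-1}\Big).$$
Apply Lemma \ref{block} with $c=2^k$ to the first term. As $Q_{k-1}\leq Q_k$, it
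also applies to the adjoint of the second, with $a$ and $b$ exchanged. Then sum
over $k$ by Lemma \ref{sum}, with $d=|b|$ and $d=|a|$ respectively. Writing
$m(t)=\max\{\mu_t(a),\mu_t(b)\}$, we obtain for all $\theta$ and $T$
\begin{equation}\label{key2}
\int_0^T\mu_t(z)^\theta dt\leq C_{\alpha,\theta}\int_0^T\big(m(t)^\alpha\mu_t(a-b)\big)^\theta dt.
\end{equation}
Take $\theta=\min\{q,1\}$ and argue as after \eqref{key}, now with
$\frac1q=\frac\alpha p+\frac1p$. This gives
$\|z\|_q\leq C_{p,q}\|m\|_p^\alpha\|a-b\|_p$. Finally,
$\|m\|_p^p\leq2\|x\|_p^p+2\|y\|_p^p$ and $\|a-b\|_p^p=2\|x-y\|_p^p$.
\end{proof}

\subsection{The type III case}

Let $\M$ now be an arbitrary von Neumann algebra. In \cite{R3} this case is
reached through the Haagerup reduction principle. We work instead in the crossed
product, as is done in \cite[Section 4]{R2}.

Haagerup's space $L_p(\M)$ consists of measurable operators affiliated with a
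semifinite crossed product $(\R,\tau)$. For $p<\infty$, their singular values in
$\R$ are \cite[Lemma 4.8]{FK}
$$\mu_t(z)=t^{-1/p}\|z\|_p,\qquad z\in L_p(\M),$$
while $\mu_t(z)\leq\|z\|$ for $z\in L_\infty(\M)=\M$. With the exponents of
Theorem \ref{main}, let $d\in L_s(\M)^+$ and $x\in L_r(\M)$, and choose $T=1$ and
$\theta=\min\{q/2,1\}$. Then $N(x)<\infty$ since $\theta<r$, so \eqref{key} holds
in $\R$ by Remark \ref{general}. Both of its sides contain the finite factor
$\int_0^1t^{-\theta/q}dt$. Cancelling it leaves
$$\|xd^{1+\alpha}\|_q\leq K_{\alpha,\min\{q/2,1\}}\,\|d\|_s^\alpha\,\|dx+xd\|_p.$$
The same cancellation in \eqref{key2}, applied in the crossed product of
$M_2(\M)$, proves Theorem \ref{maz} for $\M$.

\begin{thebibliography}{99}

\bibitem{AP} A.~B. Aleksandrov and V.~V. Peller, Hankel and Toeplitz--Schur
multipliers, \emph{Math. Ann.} 324 (2002), 277--327.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators},
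Academic Press, 1988.

\bibitem{Bh} R. Bhatia, \emph{Matrix Analysis}, Springer, 1997.

\bibitem{DK} C. Davis and W.~M. Kahan, The rotation of eigenvectors by a
perturbation. III, \emph{SIAM J. Numer. Anal.} 7 (1970), 1--46.

\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable
operators, \emph{Pacific J. Math.} 123 (1986), 269--300.

\bibitem{HSZ} J. Huang, F. Sukochev and D. Zanin, Operator $\theta$-H\"older
functions with respect to $\|\cdot\|_p$, $0<p\leq\infty$, arXiv:2110.09708.

\bibitem{JP} M. Junge and J. Parcet, Rosenthal's theorem for subspaces of
noncommutative $L_p$, \emph{Duke Math. J.} 141 (2008), 75--122.

\bibitem{PR} G. Pisier and \'E. Ricard, The non-commutative Khintchine
inequalities for $0<p<1$, \emph{J. Inst. Math. Jussieu} 16 (2017), 1103--1123.

\bibitem{PX} G. Pisier and Q. Xu, Non-commutative $L^p$-spaces, in
\emph{Handbook of the Geometry of Banach Spaces}, Vol.~2, North-Holland, 2003,
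1459--1517.

\bibitem{R1} \'E. Ricard, H\"older estimates for the noncommutative Mazur maps,
\emph{Arch. Math.} 104 (2015), 37--45.

\bibitem{R2} \'E. Ricard, Fractional powers on noncommutative $L_p$ for $p<1$,
\emph{Adv. Math.} 333 (2018), 194--211.

\bibitem{R3} \'E. Ricard, An $L_p$-inequality for anticommutators,
arXiv:2012.02566.

\end{thebibliography}

\end{document}
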